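# How many causes must act together? The order of interaction in sufficient cause models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order of a population is the largest number of exposures that take part in one sufficient cause interaction. We give a hierarchy of linear inequalities that the risks must satisfy when effects are monotonic and the order is at most $k$. For risk as a function of the number $m$ of exposures present, the hierarchy is complete up to an error $O((k/m)^{1/3})$. It also classifies link functions exactly. All models $F(\beta_1x_1+\cdots+\beta_nx_n)$ with nonnegative coefficients can arise at order $k$ if and only if $1-F$ is a mixture of the Weibull survival functions $\exp(-\lambda t^k)$. This holds with or without monotonicity. We obtain sharp lower bounds on the proportion of individuals with interactions of higher order. We determine the order required by the log link exactly, by the probit link to within one, and by the logistic link asymptotically. The same mixtures describe the incidence curves of $k$-stage models with arbitrary overlapping pathways.

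## 1. Introduction

In the model of Rothman [13], an outcome occurs when every component of at least one sufficient cause is present. Two questions have accompanied this model from the start. How many causes must act together to produce the risks that we see? And what does a statistical model say about this, given that a product term on one scale may vanish on another [15]?

VanderWeele and Robins [20] gave empirical conditions under which two specified exposures must share a sufficient cause. VanderWeele and Richardson [19] did the same for a specified conjunction of any size, which they then call irreducible. For two and three exposures, such conditions were related to log-linear and logistic models in [18]. Later work treats prevalence bounds [16], stochastic mechanisms [4], ordinal outcomes [21] and retrospective attribution [11].

This work tests conjunctions that are named in advance. With many exposures, that can miss most of the interaction implied by the data. As an illustration, take 60 exposures with monotonic effects, each of which multiplies the risk by 1.1. No particular three of them need share a sufficient cause. Yet we will show that some seven must, and that no eight need do so.

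In this paper we study the size of the largest interaction, which we call the order. Our main result (Theorems 5.1 and 5.3) determines the order implied by any link function. A continuous $F:[0,\infty)\to[0,1]$ has the property that every main effects model $F(\beta\cdot x)$, $\beta\ge0$, can arise at order at most $k$ if and only if
$$1-F(t)=\int_{[0,\infty)} e^{-\lambda t^k}\,\mu(d\lambda) \tag{1.1}$$
for a measure $\mu$ of total mass at most one. The sufficient causes may overlap in any way, and their background factors may be arbitrarily dependent.

The monotone case $k=1$ is classical. It is Choquet's description of completely alternating set functions [7], also called coverage functions [6]. For general $k$, the closest results we know concern the probability $R(s)$ that a monotone Boolean function with minimal sets of size at most $k$ equals one when its inputs are independent with mean $s$. Friedgut, Kahn and Shikhelman [9] showed that $R(s)/s^k$ is decreasing; see [14] for related bounds on the first derivative. We show that $1-R$ is completely monotone in $s^k$, and that this describes the closure of the set of such curves. The extreme curves come from disjoint conjunctions, the "tribes" of [3].

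Section 2 defines the order. Section 3 derives the empirical conditions, and Section 4 shows in what sense they are complete. Section 5 classifies link functions, bounds the prevalence of interaction and returns to the illustration. Section 6 treats multistage models, and Section 7 notes what remains open.

## 2. Notation and basic concepts

There are $n$ binary exposures. We identify an assignment with the set $x\subseteq[n]=\{1,\ldots,n\}$ of exposures present, and write $\beta\cdot x=\sum_{i\in x}\beta_i$. Throughout, $k$ is a positive integer.

Individual $\omega$ has potential outcomes $D_x(\omega)\in\{0,1\}$. A population is a probability distribution over individuals, and it *generates* the risk function $p(x)=P(D_x=1)$. Risks are identified by randomization, or within strata of covariates that suffice to adjust for confounding [19, Proposition 4.2]. A population is *monotone* if $D_x(\omega)\le D_y(\omega)$ for all $\omega$ and all $x\subseteq y$. The minimal sufficient causes of $\omega$ are then the minimal sets $x$ with $D_x(\omega)=1$.

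A conjunction of literals is irreducible if every sufficient cause representation has a conjunction containing it. By [19, Theorem 3.2], this happens exactly when, for some individual and some setting of the other exposures, the outcome occurs if all the literals hold and fails if any one of them is reversed. The size of the largest irreducible conjunction is therefore the following quantity.

**Definition 2.1 (Order).** The *order* of $\omega$ is the maximum, over $x$ with $D_x(\omega)=1$, of the number of $i$ such that $D_{x\triangle\{i\}}(\omega)=0$. It is zero if there is no such $x$. A population has order at most $k$ if all its members do.

**Proposition 2.2.** *A monotone population has order at most $k$ if and only if every minimal sufficient cause of every individual has at most $k$ components.*

*Proof.* Removing any component of a minimal sufficient cause prevents the outcome. Conversely, if $D_x(\omega)=1$ then $x$ contains a minimal sufficient cause, and changing an exposure outside it leaves the outcome unchanged. ∎

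A function $g$ is *completely monotone* on an open interval if $(-1)^jg^{(j)}\ge0$ there for all $j\ge0$. We use two theorems of Bernstein [8, Sections VII.2 and XIII.4]. A function is completely monotone on $(0,1)$ if and only if it equals $\sum_jc_j(1-u)^j$ with $c_j\ge0$. It is completely monotone on $(0,\infty)$ if and only if it is the Laplace transform of a measure on $[0,\infty)$.

## 3. Tests for the order of interaction

For a function $g$ on subsets of $[n]$ and a vector $w\ge0$, define the commuting operators
$$\delta_ig(x)=g(x)-g(x\setminus\{i\}),\qquad \Theta_w=\sum_iw_i\delta_i,\qquad \Theta=\sum_i\delta_i .$$
The product term $\mathbb I(A\subseteq x)$ is an eigenfunction of $\Theta_w$ with eigenvalue $w\cdot A$.

### 3.1. A test without monotonicity

**Proposition 3.1.** *If a population has order at most $k$, then $\Theta p\le kp$.*

Thus the order is at least the sum of the attributable fractions $1-p(x\setminus\{i\})/p(x)$ over $i\in x$. For $|x|=k+1$ this is the inequality behind [19, Theorem 4.3].

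*Proof.* For an individual, $\Theta D_x\le k$ if $D_x=1$, and $\Theta D_x\le0$ if $D_x=0$. Take expectations. ∎

### 3.2. Tests with monotonicity

**Theorem 3.2.** *Consider a monotone population, and let $\mathfrak L$ be a family containing all minimal sufficient causes of its members. Let $w_0,\ldots,w_{j-1}\ge0$ satisfy $w_l\cdot B\le1$ for all $l$ and all $B\in\mathfrak L$. Then, at every $x$,*
$$\prod_{l=0}^{j-1}(l-\Theta_{w_l})\,(1-p)\ \ge\ 0. \tag{3.1}$$

The proof splits an event according to the first conjunction that is complete, a device familiar from proofs of the switching lemma [10].

*Proof.* For $A\subseteq[n]$ and $\mathfrak B\subseteq\mathfrak L$, let $I_{A,\mathfrak B}(x)$ indicate that $x$ contains $A$ and contains no member of $\mathfrak B$. Let $\mathcal C_l$ consist of the nonnegative combinations of those $I_{A,\mathfrak B}$ for which $A$ is a union of at most $l$ members of $\mathfrak L$.

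For each individual, $1-D_x=I_{\varnothing,\mathfrak B}(x)$, where $\mathfrak B$ is that individual's family of minimal sufficient causes. Hence $1-p\in\mathcal C_0$. Functions in $\mathcal C_j$ are nonnegative, so it suffices to show that $l-\Theta_w$ maps $\mathcal C_l$ into $\mathcal C_{l+1}$, where $w=w_l$.

Let $I=I_{A,\mathfrak B}$ be a generator of $\mathcal C_l$. If $i\in A$, then $I(x\setminus\{i\})=0$, so $\delta_iI=I$.

Suppose $i\notin A$. List the members of $\mathfrak B$ that contain $i$ as $B_1,\ldots,B_q$, and let $\mathfrak B_0$ consist of the others. Then $I(x\setminus\{i\})-I(x)$ indicates that $x$ contains $A$, no member of $\mathfrak B_0$, and at least one $B_a$. Splitting according to the least such $a$ gives
$$-\delta_iI=\sum_{a=1}^qI_{A\cup B_a,\ \mathfrak B_0\cup\{B_1,\ldots,B_{a-1}\}}\in\mathcal C_{l+1}.$$
Since $w\cdot A\le l$, we conclude that
$$(l-\Theta_w)I=(l-w\cdot A)\,I+\sum_{i\notin A}w_i(-\delta_iI)\in\mathcal C_{l+1}.\qquad∎$$

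Taking all weights equal to $1/k$ gives the conditions used in the rest of the paper.

**Corollary 3.3.** *If a monotone population has order at most $k$, then*
$$h_j\equiv\frac1{j!}\prod_{l=0}^{j-1}\Big(l-\frac{\Theta}{k}\Big)(1-p)\ \ge\ 0,\qquad j=0,1,2,\ldots. \tag{3.2}$$

In the saturated linear model $p(x)=\sum_{A\subseteq x}\beta_A$, the condition for $j\ge1$ reads
$$\sum_{A\subseteq x}(-1)^{j-1}\binom{|A|/k}{j}\beta_A\ \ge\ 0 .$$
It involves only cells obtained by removing at most $j$ exposures from $x$. It is homogeneous in $p$, so it can be checked from risk ratios. If only some exposures have monotonic effects, it can be applied to those with the others held fixed.

**Example 1.** Let $n=3$ and $k=2$. Taking $w_0=(1,0,0)$ and $w_1=(\frac12,\frac12,\frac12)$ in (3.1) gives $\beta_{123}\le\beta_1$. By symmetry we recover the three tests in [19, (6.6)].

For $k=1$, let $j=|S|$ and let every $w_l$ be the indicator of $S$. Then (3.1) becomes $(-1)^{|S|}\prod_{i\in S}\delta_i(1-p)\ge0$. These are Choquet's conditions, which are necessary and sufficient for order one.

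## 4. Completeness of the tests

### 4.1. Dose–response curves

Let $\mathcal F_k$ be the class of functions $Q$ on $[0,1]$ of the form
$$1-Q(s)=\sum_{j\ge0}c_j(1-s^k)^j,\qquad c_j\ge0,\quad\sum_jc_j\le1. \tag{4.1}$$
Poisson weights show that $1-e^{-\lambda s^k}\in\mathcal F_k$.

We place the missing mass $1-\sum_jc_j$ at $j=\infty$. For $s>0$, the function $j\mapsto(1-s^k)^j$, with value zero at $\infty$, is continuous on the compact space $\{0,1,\ldots,\infty\}$. Passing to weak limits of the weights shows that a continuous pointwise limit of members of $\mathcal F_k$ belongs to $\mathcal F_k$.

Let $x_s$ be obtained by keeping each member of $x$ independently with probability $s$. We call $R_x(s)=E\,p(x_s)$ the *dose–response curve* at $x$.

**Theorem 4.1.** *If a monotone population has order at most $k$, then $R_x\in\mathcal F_k$, with $c_j=h_j(x)$. Conversely, every member of $\mathcal F_k$ is a uniform limit of such curves.*

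Thus, however the sufficient causes overlap, the curve is that of a population in which a proportion $h_j(x)$ has $j$ disjoint sufficient causes with exactly $k$ components each.

*Proof.* Write $1-p(x)=\sum_{A\subseteq x}\alpha_A$ and put $v=1-s^k$. By the binomial series,
$$1-R_x(s)=\sum_{A\subseteq x}\alpha_A(1-v)^{|A|/k}=\sum_{j\ge0}\frac{v^j}{j!}\sum_{A\subseteq x}\alpha_A\prod_{l<j}\Big(l-\frac{|A|}k\Big)=\sum_{j\ge0}h_j(x)v^j .$$
The series converge absolutely for $0\le v\le1$. The coefficients are nonnegative by Corollary 3.3, and they sum to $1-p(\varnothing)$.

For the converse, an individual with $j$ disjoint sufficient causes of size $k$ has curve $1-(1-s^k)^j$ at $x=[n]$. Mix finitely many such types with a type for whom the outcome always occurs. ∎

The next construction needs no additional exposures. Random conjunctions of this kind appear in Talagrand [17].

**Proposition 4.2.** *Let $Q\in\mathcal F_k$, $\beta\ge0$ and $\sum_i\beta_i\le1$. Then $Q(\beta\cdot x)$ is generated by a monotone population of order at most $k$.*

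*Proof.* Form a random conjunction from $k$ independent draws, each equal to exposure $i$ with probability $\beta_i$ and otherwise blank. Discard it if it contains a blank. It is retained and complete at $x$ with probability $(\beta\cdot x)^k$. With probability $c_j$, give an individual $j$ independent conjunctions of this kind. With the remaining probability, let the outcome always occur. ∎

### 4.2. Risk as a function of the number of exposures

The *count curve* $r(m)$ is the average of $p(x)$ over $|x|=m$. Under this averaging, $\Theta$ becomes
$$\Theta r(m)=m\{r(m)-r(m-1)\},\qquad \Theta r(0)=0 .$$
So (3.2) also holds with $r$ in place of $p$. These conditions are sufficient up to an explicit error, uniformly in $n$ and $k$.

**Theorem 4.3.** *Let $J\ge1$, and let $r:\{0,\ldots,n\}\to[0,1]$ satisfy (3.2) for $j\le J+1$. Then there is $Q\in\mathcal F_k$ such that*
$$|r(m)-Q(m/n)|\le\frac1J+\frac{kJ^2}{m},\qquad1\le m\le n. \tag{4.2}$$
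*Moreover, $Q(m/n)$ is the count curve of a monotone population of order at most $k$ on the same $n$ exposures.*

If $m_0\ge k$ and $J=\lceil(m_0/k)^{1/3}\rceil$, the error is at most $5(k/m_0)^{1/3}$ for all $m\ge m_0$.

*Proof.* The identity $(j+1)h_{j+1}=(j-\Theta/k)h_j$ can be written as
$$h_j(l-1)=\Big(1-\frac{jk}l\Big)h_j(l)+\frac{(j+1)k}{l}\,h_{j+1}(l),\qquad 1\le l\le n. \tag{4.3}$$
Put $e(l)=(J+1)k\,h_{J+1}(l)/l\ge0$. Sum (4.3) over $j\le J$ and over $l$. Since $h_j(0)=0$ for $j\ge1$, we get
$$\sum_{j\le J}h_j(n)+\sum_{l=1}^ne(l)=1-r(0)\le1. \tag{4.4}$$
Hence the following defines a member of $\mathcal F_k$:
$$1-Q(s)=\sum_{j\le J}h_j(n)(1-s^k)^j+\sum_{l=2}^ne(l)\exp\Big\{-J\Big(\frac{ns}{l-1}\Big)^k\Big\}.$$

The bound (4.2) is trivial for $m<Jk$, so fix $m\ge Jk$. Consider a chain $N_l$ on $\{0,\ldots,J\}$, run downward in $l$ until $l=m$. In passing from $l$ to $l-1$, it moves from $j$ to $j-1$ with probability $jk/l$ and otherwise stays put. Equation (4.3) is its forward equation, with additional mass $e(l)$ entering state $J$ at time $l-1$. With $K_j(M)=P(N_m=0\mid N_M=j)$, we therefore have
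$$1-r(m)=\sum_{j\le J}h_j(n)K_j(n)+\sum_{l=m+1}^ne(l)K_J(l-1). \tag{4.5}$$

Compare this with a second chain, in which each of $j$ items survives the step from $l$ to $l-1$ independently with probability $(1-1/l)^k$. Started from $j$ at time $M$, it is at zero at time $m$ with probability $\{1-(m/M)^k\}^j$. In one step it loses no item with probability at least $1-jk/l$, and exactly one with probability at least $(jk/l)(1-jk/l)$.

The two chains can thus be coupled so that, from a common state $j$, they separate at step $l$ with probability at most $(jk/l)^2$. The probability that they ever separate is at most
$$E\sum_{l>m}\Big(\frac{N_lk}{l}\Big)^2\le\frac km\,E\sum_{l>m}N_l\,\frac{N_lk}{l}\le\frac km\sum_{j=1}^Jj\le\frac{kJ^2}m .$$
The middle inequality holds because $N_lk/l$ is the conditional probability of a jump, and each state is left at most once. Consequently
$$\big|K_j(M)-\{1-(m/M)^k\}^j\big|\le kJ^2/m. \tag{4.6}$$

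Next, $0\le e^{-Jv}-(1-v)_+^J\le1/J$ for all $v\ge0$. This is clear for $v\ge1$. For $v<1$, the inequality $(1-v)^Je^{Jv}\ge(1-v^2)^J\ge1-Jv^2$ bounds the difference by $Jv^2e^{-Jv}\le1/J$.

Apply this with $v=\{m/(l-1)\}^k$, noting that $(1-v)_+=0$ for $2\le l\le m$. Together with (4.4)–(4.6), this proves (4.2). The last assertion is Proposition 4.2 with $\beta_i=1/n$. ∎

An exact description of count curves for finite $n$ would determine all hypergraph Turán numbers. Indeed, if $r(k-1)=0$ and $r(m)=1$, the least possible value of $\binom nk r(k)$ is the least number of $k$-sets such that every $m$-set contains one. For $k=2$ see Bollobás [5].

With many exposures, risk is observed only near the typical count. In that window the possible limits can be described exactly.

**Corollary 4.4.** *Let $k_n\to\infty$, $k_n/m_n\to0$ and $\limsup m_n/n<1$. Let $G$ be a function on an interval. There are monotone populations of order at most $k_n$ whose count curves satisfy $r_n(\lfloor m_n(1+z/k_n)\rfloor)\to G(z)$ on that interval if and only if*
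$$G(z)=1-E\exp(-\Lambda e^z)$$
*for some random variable $\Lambda\in[0,\infty]$.*

Without a bound on the order, every distribution can occur as the limiting shape of a threshold [1].

*Proof.* Write $m=\lfloor m_n(1+z/k_n)\rfloor$ and $v_n(z)=(m/n)^{k_n}$. Then $v_n(z)\to0$ and $v_n(z)/v_n(0)\to e^z$. Theorem 4.3 gives
$$1-r_n(m)=E\{1-v_n(z)\}^{N_n}+o(1)$$
for a variable $N_n\in\{0,1,\ldots,\infty\}$ that does not depend on $z$. Take $\Lambda$ to be a subsequential limit in law of $-N_n\log\{1-v_n(0)\}$. For the converse, apply Proposition 4.2 to $Q(s)=1-E\exp\{-\Lambda(ns/m_n)^{k_n}\}$. ∎

**Example 2 (A polygenic score).** Take $n$ independent exposures of prevalence $\frac12$. Suppose that, within two standard deviations of the mean count, risk is logistic in the count, with a fixed risk at the mean and log odds ratio $\gamma>0$ per standard deviation.

For $k_n\sim K\sqrt n$ we have $1-G=1/(1+e^\alpha u^{\gamma/K})$, where $u=e^z$. By analytic continuation, the condition of Corollary 4.4 requires this function to be completely monotone on $(0,\infty)$. It is so if $K\ge\gamma$, and it is not convex if $K<\gamma$. Hence the least order that reproduces these risks in the limit is asymptotic to $\gamma\sqrt n$.

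## 5. Relation to statistical models with general links

We now consider models $p(x)=F(\beta\cdot x)$ with $\beta\ge0$. The inverse link $F$ absorbs the intercept.

### 5.1. A bounded linear predictor

**Theorem 5.1.** *For continuous $F:[0,1]\to[0,1]$, the following are equivalent.*

(i) *For every $n$ and every $\beta\ge0$ with $\sum_i\beta_i\le1$, the model $F(\beta\cdot x)$ is generated by a monotone population of order at most $k$.*

(ii) *The same holds along one sequence of vectors $\beta$ with $\sum_i\beta_i=1$ and $\max_i\beta_i\to0$.*

(iii) $F\in\mathcal F_k$.

(iv) *The function $1-F(u^{1/k})$ is completely monotone on $(0,1)$.*

So if (iv) fails, every model with $\sum_i\beta_i=1$ and sufficiently small coefficients implies, under monotonicity, an irreducible conjunction of $k+1$ exposures.

*Proof.* Clearly (i) implies (ii). Under (ii), the curves $R_{[n]}(s)=E\,F(\beta\cdot[n]_s)$ lie in $\mathcal F_k$ by Theorem 4.1. The argument of $F$ has mean $s$ and variance at most $\max_i\beta_i$. So these curves converge to $F$, which gives (iii). Proposition 4.2 shows that (iii) implies (i). Conditions (iii) and (iv) are equivalent by Bernstein's theorem. ∎

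### 5.2. Classification without monotonicity

Let $\mathcal W_k$ be the class of functions (1.1). It is closed under mixtures. By Helly's theorem, it also contains every continuous pointwise limit of its members.

**Proposition 5.2.** *Suppose $r:\{0,1,\ldots\}\to[0,1]$ satisfies (3.2) for all $j$. If $P_t$ is Poisson with mean $t$, then $t\mapsto E\,r(P_t)$ belongs to $\mathcal W_k$.*

*Proof.* For $g$ of polynomial growth,
$$t\frac d{dt}Eg(P_t)=t\,E\{g(P_t+1)-g(P_t)\}=E\,\Theta g(P_t).$$
With $u=t^k$ we have $(-u)^j(d/du)^j=\prod_{l<j}(l-k^{-1}t\,d/dt)$. Applying this operator to $1-E\,r(P_t)$ gives $j!\,Eh_j(P_t)\ge0$. Now use Bernstein's theorem. ∎

**Theorem 5.3.** *For continuous $F:[0,\infty)\to[0,1]$, the following are equivalent.*

(i) *For all $n$ and $\beta\ge0$, the model $F(\beta\cdot x)$ is generated by a monotone population of order at most $k$.*

(ii) *For all $n$ and $b>0$, the model $F(b|x|)$ is generated by a population of order at most $k$, monotone or not.*

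(iii) $F\in\mathcal W_k$.

*Proof.* If (iii) holds, then $s\mapsto F(\tau s)$ lies in $\mathcal F_k$ for each $\tau>0$, and Proposition 4.2 gives (i). Clearly (i) implies (ii).

Assume (ii), and fix $b$. For each individual put $D^+_x=\max_{y\subseteq x}D_y$. If $B$ is a minimal set with $D_B=1$, removing any member prevents the outcome, so $|B|\le k$. Hence the outcomes $D^+$ define a monotone population of order at most $k$.

Let $X$ be a uniformly chosen $m$-subset of $[n]$, where $m<n$. Given $B\subseteq X$, we may generate $X$ from $B$ by adding uniformly chosen exposures one at a time. While the outcome is one, each addition changes it with probability at most $k/(n-m)$. Therefore, for each individual,
$$P(D_X^+\ne D_X)\le\sum_{B\text{ minimal}}P(B\subseteq X)\,\frac{mk}{n-m}\le\frac{2^mmk}{n-m}.$$

As $n\to\infty$, the count curve of $D^+$ thus converges to $F(bm)$ for each $m$. Each condition (3.2) involves finitely many values, so the sequence $F(bm)$ satisfies them all. By Proposition 5.2, the function $t\mapsto E\,F(bP_{t/b})$ lies in $\mathcal W_k$. It converges to $F$ as $b\to0$, which proves (iii). ∎

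### 5.3. The prevalence of interaction

For a nondecreasing risk function $p$, let $\pi_k(p)$ be the least proportion of individuals of order greater than $k$, among monotone populations that generate $p$. For continuous nondecreasing $F:[0,1]\to[0,1]$, define
$$\Pi_k(F)=\inf\{H(1)-H(0)\},$$
where the infimum is over nondecreasing functions of the form
$$H(s)=F(s)-\sum_{j\ge1}c_j\{1-(1-s^k)^j\},\qquad c_j\ge0 .$$
This is a linear program in the $c_j$ that does not involve $n$ or $\beta$.

**Theorem 5.4.** *Let $p(x)=F(\beta\cdot x)$ with $\beta\ge0$ and $\sum_i\beta_i=1$. Then $\pi_k(p)\le\Pi_k(F)$, and $\pi_k(p)\to\Pi_k(F)$ as $\max_i\beta_i\to0$.*

*Proof.* Given a feasible $H$, assign mass $c_j$ to individuals with $j$ random conjunctions, as in Proposition 4.2. Assign mass $dH(t)$ to individuals with $D_x=\mathbb I(\beta\cdot x\ge t)$. Assign mass $F(0)$ to $D\equiv1$ and mass $1-F(1)$ to $D\equiv0$. These masses sum to one and generate $p$. Only the threshold individuals can have order above $k$. This proves the inequality.

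Now take any sequence with $\max_i\beta_i\to0$ along which $\pi_k(p)$ converges, say to $\varepsilon$. Choose populations that attain $\pi_k(p)$. Split each curve $R_{[n]}$ into the contribution of individuals of order at most $k$ and that of the others.

By Theorem 4.1, the first contribution is $\sum_{0\le j\le\infty}c_{n,j}\{1-(1-s^k)^j\}$ for $s>0$. The second is nondecreasing, with values in $[0,\pi_k(p)]$. Pass to a subsequence on which the weights converge weakly to $(c_j)$. Since $R_{[n]}\to F$, the function $H$ defined by $(c_j)_{1\le j<\infty}$ is nondecreasing on $(0,1]$, with values in $[c_\infty,c_\infty+\varepsilon]$. It is continuous at zero, so $\Pi_k(F)\le\varepsilon$. ∎

### 5.4. The log, probit and logistic links

Let $\kappa(F)$ be the least $k$ for which the conditions of Theorem 5.1 or Theorem 5.3 hold, according as the domain of $F$ is $[0,1]$ or $[0,\infty)$.

**Theorem 5.5.**

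(a) *For the log link $F(t)=p_0e^{\tau t}$ on $[0,1]$, with $\tau>0$ and $0<p_0\le e^{-\tau}$,*
$$\kappa=\lceil1+\tau\rceil .$$

(b) *For the probit link $F(t)=\Phi(t-z)$ on $[0,\infty)$, with $z>0$,*
$$\lceil1+z^2/4\rceil\le\kappa\le\lceil2+z^2/4\rceil .$$

(c) *For the logistic link $F(t)=1/(1+e^{L-t})$ on $[0,\infty)$, with $L\ge1$,*
$$L-\log(2L)\le\kappa\le\lceil2+L\rceil .$$

In (a), $e^\tau$ is the risk ratio across the whole range. In (b) and (c), the bounds depend only on the risk among the unexposed, and they hold with or without monotonicity. For example, the liability threshold model with baseline risk $10^{-3}$ has $\kappa=4$ or $5$.

*Proof.* Write $F'=e^{-\varphi}$, $t=u^{1/k}$ and $g(u)=dF(u^{1/k})/du$. Then $g'=-\eta g$, where
$$k\,\eta(u)=\frac{k-1+t\varphi'(t)}{u}.$$
We must decide whether $g$ is completely monotone. It is necessary that $\eta\ge0$. By Leibniz's rule and induction, it is sufficient that $\eta$ be completely monotone.

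*Lower bounds.* The necessary condition is $k\ge1-t\varphi'(t)$ for all $t$. In the three cases, $-t\varphi'(t)$ equals $\tau t$, $t(z-t)$ and $t\{1-2F(t)\}$. Take $t=1$ in (a) and $t=z/2$ in (b). In (c), take $t=L-\log(2L)\in(0,L)$. Then $2F(t)\le1/L$, so $k\ge1+t-t/L\ge t$.

*Upper bound in (a).* If $k\ge1+\tau$, then
$$k\,\eta(u)=u^{-1}\{(k-1-\tau)+\tau(1-u^{1/k})\}$$
is a product of completely monotone functions on $(0,1)$.

*Upper bounds in (b) and (c).* Let $c=z^2/4$ or $c=L$, respectively. Let $k\ge c+2$, so that $k\ge3$, and put $\theta=\pi/k$. We have $\cos\theta\ge(k-2)/(k-1)$, directly for $k=3$ and from $\cos\theta\ge1-\theta^2/2$ for $k\ge4$. Hence
$$c\tan\theta\le(k-1)\theta<\pi. \tag{5.1}$$
We claim that $\varphi$ is holomorphic on a neighborhood of the sector $|\arg t|\le\theta$, that $\varphi'(t)=O(1+|t|)$ in the sector, and that
$$\operatorname{Im}\varphi(ae^{i\theta})\ge-c\tan\theta\qquad\text{for all }a\ge0. \tag{5.2}$$

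In (b), $\varphi(t)=(t-z)^2/2$ plus a real constant. The imaginary part in (5.2) is $(a^2\cos\theta-za)\sin\theta$, whose minimum is $-c\tan\theta$.

In (c), $\varphi'(t)=\tanh\{(t-L)/2\}$. Its poles have real part $L$ and imaginary parts that are odd multiples of $\pi$. By (5.1) they lie outside the sector, and $\varphi'$ is bounded in the sector. On the part of the ray where $\operatorname{Re}t\le L$,
$$\varphi=L-t+2\log(1+e^{t-L}),\qquad 0\le\operatorname{Im}t\le L\tan\theta<\pi .$$
The logarithm has nonnegative imaginary part, which gives (5.2). On the rest of the ray, $\varphi=t-L+2\log(1+e^{L-t})$. There the logarithm has imaginary part at least $-\frac12\min(\operatorname{Im}t,\pi)$, so $\operatorname{Im}\varphi\ge0$. This proves the claim.

The function $t\varphi'(t)/u$ is therefore holomorphic in $u$ off the negative real axis. It is $O(|u|^{1/k-1})$ at zero and $O(|u|^{2/k-1})$ at infinity. Put $y(\rho)=\operatorname{Im}\varphi(\rho^{1/k}e^{i\theta})$, so that $y(0)=0$. Cauchy's formula on a keyhole contour, followed by integration by parts, gives
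$$\frac{t\varphi'(t)}u=\frac k\pi\int_0^\infty\frac{y'(\rho)}{\rho+u}\,d\rho=\frac1\theta\int_0^\infty\frac{y(\rho)}{(\rho+u)^2}\,d\rho .$$
Thus
$$k\,\eta(u)=\int_0^\infty\frac{k-1+y(\rho)/\theta}{(\rho+u)^2}\,d\rho .$$
The numerator is nonnegative by (5.1) and (5.2), so $\eta$ is completely monotone. ∎

For a multiplicative model with equal effects, the least order can be found exactly for each $n$.

**Proposition 5.6.** *Let $p(x)=p_1(1-a)^{n-|x|}$, with $0<a<1$ and $0<p_1\le1$. Then $p$ is generated by a monotone population of order at most $k$ if and only if $k\ge1+(n-1)a$.*

*Proof.* We have $\Theta r(m)=ma\,r(m)$, so $\Theta^2r(n)=\{1+(n-1)a\}\,\Theta r(n)$. Necessity is now (3.2) with $j=2$.

For sufficiency we may assume $k\le n$. Put $q=n-k$. Individuals with $D\equiv1$ supply $r(0)$, and those with $D\equiv0$ supply $1-r(n)$. It remains to match the increments $r(m)-r(m-1)=ap_1(1-a)^{n-m}$. For $m<k$, use individuals with $D_x=\mathbb I(|x|\ge m)$.

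For $0\le j\le q$, consider individuals who have the outcome when at least $k$ members of a uniformly chosen $(k+j)$-set are present. They have order $k$. Their risk depends only on $m=|x|$, with increments
$$\binom{m-1}{k-1}\binom{n-m}{j}\Big/\binom n{k+j}.$$
So it suffices to show that $\gamma_j\ge0$ in the expansion
$$f(l)\equiv(1-a)^l\Big/\binom{n-1-l}{k-1}=\sum_{j=0}^q\gamma_j\binom lj,\qquad0\le l\le q .$$
With $d=k-1-(n-1)a\ge0$, the ratio $f(l+1)/f(l)$ gives
$$(q-l)\{f(l+1)-f(l)\}=(d+al)f(l),\qquad l<q.$$
Use $l\binom lj=j\binom lj+(j+1)\binom l{j+1}$ and compare coefficients. With $\gamma_{-1}=0$, this yields
$$(q-j)\gamma_{j+1}=(d+j+aj)\gamma_j+aj\,\gamma_{j-1},\qquad0\le j<q .$$
Since $\gamma_0>0$, all the coefficients are nonnegative. ∎

**Example 3 (The illustration revisited).** With 60 risk ratios equal to 1.1 we have $a=1/11$, so the least order is $\lceil1+59/11\rceil=7$. Without monotonicity, Proposition 3.1 still shows that the order is at least 6.

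Now fix any three exposures. By Proposition 5.6, their factor in the risk is generated at order 2. Multiply the resulting outcome by an independent monotone outcome that generates the remaining factor. The product generates $p$, and none of its minimal sufficient causes contains all three exposures. Hence no valid condition on the risks can establish that a named triple is irreducible.

## 6. Interpretation in multistage models

Component causes may also accumulate over time. Suppose an individual receives hits according to a Poisson process of finite constant rate. The hits carry independent, identically distributed marks from a countable set. A *pathway* is a sequence of at most $k$ marks. Onset occurs at the first time $T$ at which the marks received contain one of the individual's pathways as a subsequence.

The rate, the distribution of marks and the pathways may all vary between individuals. We call this a *$k$-stage model*. The model of Armitage and Doll [2] is the case where a mark records a cell and a stage, with one pathway per cell. Its Weibull limit is classical [12].

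**Theorem 6.1.** *In every $k$-stage model, $t\mapsto P(T\le t)$ belongs to $\mathcal W_k$. Every member of $\mathcal W_k$ is a pointwise limit of such curves.*

Thus every $k$-stage model is exactly a proportional frailty model with baseline hazard $kt^{k-1}$. No assumption that hits are rare or that pathways are disjoint is needed.

*Proof.* Fix an individual, and let $r(m)$ be the probability that the first $m$ marks contain a pathway. Given these marks, the indicator that a subset of the $m$ positions contains a pathway is monotone and of order at most $k$. A uniformly chosen $l$-subset of the positions carries marks with the same law as the first $l$ marks. So $r(0),\ldots,r(m)$ is a count curve of order at most $k$, and it satisfies (3.2). Apply Proposition 5.2, rescale time, and average over individuals.

Conversely, take $M$ marks, each arriving at rate $(k!\lambda/M)^{1/k}$. Let $k$ repetitions of any one mark form a pathway. Then $P(T>t)\to e^{-\lambda t^k}$ as $M\to\infty$. Mix over $\lambda$, and give the empty pathway to any remaining mass. ∎

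**Corollary 6.2.** *In a $k$-stage model with $P(0<T<\infty)>0$,*
$$\operatorname{var}(\log T\mid0<T<\infty)\ge\frac{\pi^2}{6k^2}.$$

*Proof.* Conditionally on $0<T<\infty$, the variable $k\log T$ has the law of $\log Z-\log\Lambda$, where $Z$ is standard exponential and independent of the frailty $\Lambda$. The variance of $\log Z$ is $\pi^2/6$. ∎

## 7. Concluding remarks

The absence of product terms on a given scale has a definite meaning for sufficient causes. The order that the scale can require is the least $k$ for which $1-F(t)$ is completely monotone in $t^k$. Risks bound the order only from below, so the constructions above show what cannot be excluded and do not identify the true mechanisms.

Three questions remain open.

- For an unstructured table of risks and $k\ge2$, we have shown only that the conditions of Theorem 3.2 are necessary.
- For a bounded linear predictor, our classification assumes monotonicity.
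- The exponent $1/3$ obtained from Theorem 4.3 may not be the best possible.
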